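\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\Cat}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\bL}{\mathbf L}
\newcommand{\ba}{\mathbf a}
\newcommand{\de}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\hc}{\mathbin{\nabla}}

\begin{document}

\title[Classification of quantum affine Schur-Weyl dualities]
{Denominators of $R$-matrices and the classification of
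generalized quantum affine Schur-Weyl dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the strong duality data, and hence the corresponding Schur-Weyl
duality functors, for every quantum affine algebra. Up to relabeling, the
complete data form one free orbit of a braid group of finite type, and the
others are their subfamilies. Root modules, up to taking duals, correspond
bijectively to the conjugates of the Artin generators. The main tool is a
criterion, in terms of denominators of $R$-matrices, for a set of simple
modules to come from a single duality functor. As applications, we prove a
rigidity theorem for Grothendieck rings with their bases of simple modules, and
we show that a real simple module over a quiver Hecke algebra of type $ADE$ is
cuspidal whenever its weight is a root.
\end{abstract}

\maketitle

\section*{Introduction}

Khovanov-Lauda \cite{KL} and Rouquier \cite{R} introduced the quiver Hecke
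algebras in order to categorify quantum groups. Kang, Kashiwara and Kim
\cite{KKK18} discovered that these algebras also govern the finite dimensional
modules over a quantum affine algebra $U_q'(\g)$. A suitable family of simple
$U_q'(\g)$-modules, called a \emph{duality datum}, gives a monoidal functor
defined on the modules over a quiver Hecke algebra. The type of that algebra is
read off from the denominators of $R$-matrices.

For a general family this functor behaves badly. The basic well-behaved
examples come from Dynkin quivers $Q$ \cite{KKK15}. They are equivalences onto
the subcategories $\Cat_Q$ of \cite{HL15}, by theorems of Fujita \cite{Fuj} and,
in all affine types, Naoi \cite{Naoi}. In type $D$, Oh \cite{Oh} described
Dorey's rule in $\Cat_Q$ through the Auslander-Reiten quiver and matched minimal
pairs of roots with simple zeros of denominators. He also observed that his
description of minimal pairs fails for reduced expressions that are not adapted
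to a quiver.

Kashiwara, Kim, Oh and Park \cite{PBW} then isolated the conditions behind these
examples. Let $\Cat=\Cat^0_\g$ be the Hernandez-Leclerc category and $\D$ the
right dual. Let $\de(M,N)$ be the total order of the poles of the two normalized
$R$-matrices between simple modules $M$ and $N$.

\medskip
\noindent\textbf{Definition} (\cite{PBW}).
A \emph{root module} is a real simple module $L$ with
$\de(L,\D^kL)=\delta_{|k|,1}$ for all $k\in\Z$. A \emph{strong duality datum} is
a family $(L_i)$ of root modules such that
$\de(L_i,\D^kL_j)=-\delta_{k,0}\,c_{ij}$ for $i\ne j$, where $(c_{ij})$ is a
simply-laced Cartan matrix of finite type.
\medskip

The functor of a strong duality datum $\bL$ is exact and sends simple modules to
simple modules. Its image generates a subcategory $\Cat_\bL$. The datum is
\emph{complete} if every simple module in $\Cat$ is the head of an ordered
product of iterated duals of simple modules in $\Cat_\bL$. All complete data for
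$\g$ have the same Dynkin diagram $\Delta$, and new ones can be produced from old
ones by \emph{reflections}. Much of the later theory is developed for an
arbitrary complete datum (see \cite{III,Bi}). To our knowledge, however, there
was no classification of these data, or even of the root modules.

In this paper we give the classification for all affine types. Let $\Br$ be the
braid group of $\Delta$. Its generators $\sigma_i$ act on complete data by the
reflections, and $\Aut(\Delta)$ acts by relabeling.

\medskip
\noindent\textbf{Theorem A.}
{\it Let $\g$ be of arbitrary affine type.
\begin{itemize}
\item[{\rm (i)}] The group $\Br\rtimes\Aut(\Delta)$ acts simply transitively on
the set of complete duality data in $\Cat$.
\item[{\rm (ii)}] Every strong duality datum in $\Cat$ is a subfamily of a
complete one.
\item[{\rm (iii)}] The $\D$-orbits of root modules in $\Cat$ are in bijection
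with the conjugates of the generators $\sigma_i$ in $\Br$.
\end{itemize}}
\medskip

Thus every strong duality datum is obtained from a standard one by applying a
braid and passing to a subdiagram. For $U_q'(A_n^{(1)})$, part (iii) says that
root modules up to duals are parametrized by isotopy classes of arcs joining two
of $n+1$ marked points in a disc.

Theorem A rests on the following criterion, which applies to arbitrary simple
modules, real or not. Let $\Cat_\bL[0,m]$ be the monoidal Serre subcategory
generated by $\Cat_\bL,\D\Cat_\bL,\dots,\D^m\Cat_\bL$.

\medskip
\noindent\textbf{Theorem B.}
{\it Let $\M$ be a finite set of simple modules in $\Cat$ and let $m\ge0$. There
is a complete duality datum $\bL$ with $\M\subset\Cat_\bL[0,m]$ if and only if
$\de(\D^kM,N)=0$ for all $M,N\in\M$ and $k\ge m+2$.}
\medskip

The classification also shows that $\Cat$ has no hidden symmetries. We call a
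ring homomorphism between Grothendieck rings \emph{based} if it sends classes of
simple modules to classes of simple modules.

\medskip
\noindent\textbf{Theorem C.}
{\it Let $\phi\colon K(\Cat^0_\g)\to K(\Cat^0_{\g'})$ be a based homomorphism,
and let $\bL$ be a complete duality datum for $\g$.
\begin{itemize}
\item[{\rm (i)}] There is a sign $\epsilon$ with $\phi\D=\D^\epsilon\phi$. The
family $\phi(\bL)$ is the restriction of a complete duality datum for $\g'$ to a
full subdiagram isomorphic to $\Delta$. The pair $(\phi(\bL),\epsilon)$
determines $\phi$.
\item[{\rm (ii)}] The group of based automorphisms of $K(\Cat^0_\g)$ of sign $+1$
embeds in $\Br\rtimes\Aut(\Delta)$. For $\g$ of type $A^{(1)}$, $D^{(1)}$ or
$E^{(1)}$ this embedding is an isomorphism, and the group has index two in the
group of all based automorphisms.
\end{itemize}}
\medskip

We also prove that a real simple module over a quiver Hecke algebra of type
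$ADE$ is cuspidal for some reduced expression if its weight is a root. Finally,
we extend the relation between minimal pairs and simple zeros found in \cite{Oh}
beyond adapted expressions (Corollaries \ref{cor:cusp} and \ref{cor:dorey}).

Our results are analogues of the classification of spherical objects in
$2$-Calabi-Yau categories of type $ADE$, due to Ishii-Uehara \cite{IU} in type
$A$ and to Bapat-Deopurkar-Licata \cite{BDL} and Hara-Wemyss \cite{HW} in
general. From these works we borrow the plan of shrinking the spread of an
object by successive reflections. We use no comparison between $\Cat$ and those
categories; the role of morphisms between extreme cohomologies is played by
Proposition \ref{prop:contract}. The braid symmetries were introduced in
\cite{Braid}, and their faithfulness on the quantum Grothendieck ring is proved
in \cite{Faith}. The freeness in Theorem A is a counterpart of that result, and
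we prove it by a Garside argument in the spirit of Brav-Thomas \cite{BT}. The
transitivity is the main new point.

The paper is organized as follows. Section 1 collects facts on reduced
expressions and braid groups. Section 2 reviews denominators, duality data and
their reflections. Section 3 proves Theorems B and A, and Section 4 contains the
applications.

\section*{Comments for readers}
The proofs of Theorems A and B use no case analysis on $\g$. The results we
quote for them are Theorems \ref{thm:garside}, \ref{thm:R}, \ref{thm:F} and
\ref{thm:PBW}. We do not classify duality data that are not strong. We do not
treat the subcategories $\Cat_\ell$ of \cite{HL10}, whose symmetries in type $A$
are studied in \cite{Fra}. Nor do we settle the conjecture of \cite{HL10} that
all real simple modules are cluster monomials.

\section{Reduced expressions and braid groups}

Let $\Delta$ be a Dynkin diagram of type $A$, $D$ or $E$ with vertex set $J$,
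simple roots $\alpha_i$ and Weyl group $W$. We write $i\sim j$ if $i$ and $j$ are
adjacent. Let $w_0$ be the longest element and $\ell$ its length, and define
$i^*$ by $w_0\alpha_i=-\alpha_{i^*}$.

A reduced expression $(i_1,\dots,i_\ell)$ of $w_0$ enumerates the positive roots
as
$$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}\qquad(1\le k\le\ell).$$
The sequence $(i_2,\dots,i_\ell,i_1^*)$ is again a reduced expression of $w_0$.
For each $i\in J$ there is a reduced expression with $\beta_1=\alpha_i$, and one
with $\beta_\ell=\alpha_i$.

The braid group $\Br$ has generators $\sigma_i$ $(i\in J)$, with relations
$\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ if $i\sim j$ and
$\sigma_i\sigma_j=\sigma_j\sigma_i$ otherwise. Let $\Br^+$ be the submonoid
generated by the $\sigma_i$. Its elements have a well-defined length. Let
$\sigma_w\in\Br^+$ be the usual lift of $w\in W$. All the $\sigma_i$ are
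conjugate in $\Br$.

\begin{theorem}[\cite{BS,Del}]\label{thm:garside}\hfill
\begin{enumerate}
\item[(a)] The element $\sigma_{w_0}^2$ is central. For every $g\in\Br$ we have
$\sigma_{w_0}^{2m}g\in\Br^+$ when $m\gg0$.
\item[(b)] If $i\sim j$, then
$\sigma_i\Br^+\cap\sigma_j\Br^+=\sigma_i\sigma_j\sigma_i\Br^+$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def:step}
A \emph{step from $j$ to $j'$} is a braid $r$ of one of the following forms:
\begin{itemize}
\item $r=\sigma_k$ with $k\not\sim j$ (possibly $k=j$), and $j'=j$;
\item $r=\sigma_k\sigma_j$ with $k\sim j$, and $j'=k$.
\end{itemize}
In both cases $\sigma_jr=r\sigma_{j'}$.
\end{definition}

The next lemma is well known (see \cite{FRZ} for type $A$).

\begin{lemma}\label{lem:step}
Let $1\ne g\in\Br^+$ satisfy $g\sigma_i=\sigma_jg$. Then $g\in r\Br^+$ for some
step $r$ from $j$.
\end{lemma}

\begin{proof}
Choose $k$ with $g\in\sigma_k\Br^+$. We may assume $k\sim j$. The element
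$\sigma_jg=g\sigma_i$ lies in $\sigma_j\Br^+\cap\sigma_k\Br^+$, hence in
$\sigma_j\sigma_k\sigma_j\Br^+$. Thus $g\in\sigma_k\sigma_j\Br^+$.
\end{proof}

\section{The generalized quantum affine Schur-Weyl duality}

We follow the conventions of \cite{PBW}. The base field is the algebraic closure
of $\mathbb C(q)$, and $\g$ is of arbitrary affine type.

\subsection{Quantum affine algebras and denominators}
Join two fundamental $U_q'(\g)$-modules when their tensor product is reducible,
and fix a connected component of the resulting graph. The
\emph{Hernandez-Leclerc category} $\Cat=\Cat^0_\g$ is the category of finite
dimensional integrable modules generated by this component under tensor
products, subquotients and extensions. It is rigid, and its Grothendieck ring
$K(\Cat)$ is commutative.

Let $\one$ be the trivial module. The right dual $\D M$ comes with morphisms
$M\otimes\D M\to\one$ and $\one\to\D M\otimes M$. For simple $M$ and $N$, the
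module $\one$ is a quotient of $M\otimes N$ exactly when $N\simeq\D M$. It is a
submodule exactly when $M\simeq\D N$.

For simple $M$ and $N$, let $d_{M,N}(z)$ be the denominator of the normalized
$R$-matrix $M\otimes N_z\to N_z\otimes M$. We put
$$\de(M,N):=\text{the order of vanishing of }
d_{M,N}(z)\,d_{N,M}(z^{-1})\text{ at }z=1.$$
The head of $M\otimes N$ is denoted by $M\hc N$. A simple module $L$ is
\emph{real} if $L\otimes L$ is simple.

\begin{theorem}[\cite{KKKO,KKOP20}; see {\cite[\S2]{PBW}}]\label{thm:R}
Let $M$, $N$, $M_1,\dots,M_p$ be simple and let $L$ be real simple.
\begin{enumerate}
\item[(a)] We have $\de(M,N)=\de(N,M)=\de(\D M,\D N)$. If this number is zero,
then $M\otimes N\simeq N\otimes M$.
\item[(b)] If $M$ is a composition factor of $M_1\otimes\cdots\otimes M_p$, then
$\de(M,N)\le\sum_t\de(M_t,N)$.
\item[(c)] The modules $L\hc M$ and $M\hc L$ are simple. They are the socles of
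$M\otimes L$ and $L\otimes M$, respectively.
\item[(d)] The module $L\otimes M$ is simple if and only if $\de(L,M)=0$. If
$\de(L,M)=1$, then $[L][M]=[L\hc M]+[M\hc L]$.
\item[(e)] Each of $(L\hc M)\hc\D L$, \ $\D^{-1}L\hc(M\hc L)$ and
$L\hc(M\hc\D L)$ is isomorphic to $M$.
\end{enumerate}
\end{theorem}

By (c), we have $\D(M\hc N)\simeq\D M\hc\D N$ if one of $M$, $N$ is real. We also
use the following observation from \cite{KKKO}.

\begin{lemma}\label{lem:three}
Let $S$ be simple, and let $f\colon M\to S\otimes X$ and
$h\colon N\otimes S\to Y$ be non-zero morphisms. Then the composite
$N\otimes M\to N\otimes S\otimes X\to Y\otimes X$ is non-zero.
\end{lemma}

\begin{proof}
By adjunction, $f$ gives a surjection $M\otimes\D X\to S$, and $h$ gives an
injection $S\to\D N\otimes Y$. The composite of these two maps is non-zero, and
it is adjoint to the morphism in question.
\end{proof}

\subsection{Quiver Hecke algebras and duality data}
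Let $\bL=(L_i)$ be a strong duality datum, as defined in the Introduction. Let
$R$ be the symmetric quiver Hecke algebra attached to it, with convolution
product $\circ$ and one-dimensional modules $L(i)$. We ignore grading shifts.

\begin{theorem}[\cite{KKK18}, {\cite[\S4]{PBW}}]\label{thm:F}
There is an exact monoidal functor $\F_\bL$ from finite dimensional graded
$R$-modules to $\Cat$ with $\F_\bL(L(i))\simeq L_i$. It sends non-isomorphic
simple modules to non-isomorphic simple modules.
\end{theorem}

For $-\infty\le a\le b\le\infty$, let $\Cat_\bL[a,b]$ consist of the modules
whose composition factors all occur in tensor products of the $\D^kL_i$ with
$a\le k\le b$. Put $\Cat_\bL:=\Cat_\bL[0,0]$. The datum $\bL$ is \emph{complete}
if every simple module in $\Cat$ is the head of a finite product
$$\cdots\otimes\D M_1\otimes M_0\otimes\D^{-1}M_{-1}\otimes\cdots$$
with $M_k\in\Cat_\bL$ simple.

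By \cite[\S6]{PBW}, complete data exist. For untwisted $ADE$ types, the datum
$\bL^Q$ of a Dynkin quiver with a height function is an example. Moreover, every
complete datum has the following Dynkin diagram $\Delta$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\g$ & $X_n^{(t)}$ with $X=A,D,E$ & $B_n^{(1)}$ & $C_n^{(1)}$ & $F_4^{(1)}$
& $G_2^{(1)}$\\ \hline
$\Delta$ & $X_n$ & $A_{2n-1}$ & $D_{n+1}$ & $E_6$ & $D_4$\\ \hline
\end{tabular}
\end{center}
From now on, a complete datum is a family $(L_i)_{i\in J}$ of isomorphism
classes, indexed so that $\de(L_i,L_j)=1$ exactly when $i\sim j$.

Let $\bL$ be complete, and fix a reduced expression $(i_1,\dots,i_\ell)$ of
$w_0$. For $1\le k\le\ell$, let $S_k$ be the image under $\F_\bL$ of the cuspidal
$R$-module of weight $\beta_k$. Extend the sequence to $k\in\Z$ by
$S_{k+\ell}=\D S_k$. Then $S_k=L_i$ if $\beta_k=\alpha_i$. Each of
$S_1,\dots,S_\ell$ is a quotient of a non-empty tensor product of the $L_i$. For
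a finitely supported sequence $\ba=(a_k)_{k\in\Z}$ of non-negative integers, put
$$P(\ba):=\cdots\otimes S_2^{\otimes a_2}\otimes S_1^{\otimes a_1}\otimes
S_0^{\otimes a_0}\otimes\cdots.$$
We write $\mathbf e_k$ for the unit sequences.

The \emph{reflections} $\bL\sigma_i^{\pm1}$ of $\bL$ are defined by
$$(\bL\sigma_i)_j=\begin{cases}\D L_i& j=i,\\ L_i\hc L_j& j\sim i,\\
L_j&\text{otherwise},\end{cases}\qquad
(\bL\sigma_i^{-1})_j=\begin{cases}\D^{-1}L_i& j=i,\\ L_j\hc L_i& j\sim i,\\
L_j&\text{otherwise}.\end{cases}$$

\begin{theorem}[{\cite[\S\S5--6]{PBW}}]\label{thm:PBW}
Let $\bL$ be complete.
\begin{enumerate}
\item[(a)] The $S_k$ are root modules, and $\de(S_k,S_m)=0$ if $|k-m|>\ell$.
\item[(b)] The module $P(\ba)$ has a simple head $V(\ba)$. Every simple module
$M\in\Cat$ is isomorphic to $V(\ba)$ for a unique $\ba=\ba(M)$.
\item[(c)] The module $V(\ba)$ occurs once in $P(\ba)$. If $V(\mathbf b)$ is
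another composition factor, then $b_k<a_k$ both at the largest and at the
smallest index $k$ where $\ba$ and $\mathbf b$ differ.
\item[(d)] The families $\bL\sigma_i^{\pm1}$ are complete duality data, and the
two operations are mutually inverse. The sequence attached to $\bL\sigma_{i_1}$
and $(i_2,\dots,i_\ell,i_1^*)$ is $(S_{k+1})_{k\in\Z}$.
\end{enumerate}
\end{theorem}

We record some consequences. By (b) and (c), the classes $[S_k]$ generate the
ring $K(\Cat)$. For the same reason, a simple module $M$ satisfies
\begin{equation}\label{eq:supp}
M\in\Cat_\bL[a,b]\iff\ba(M)\text{ is supported in }[a\ell+1,(b+1)\ell].
\end{equation}
This holds for every reduced expression. By (a) and Theorem \ref{thm:R}(b),
\begin{equation}\label{eq:far}
\de(M,N)=0\quad\text{for simple }M\in\Cat_\bL[a+2,\infty],\
N\in\Cat_\bL[-\infty,a].
\end{equation}
By (d) and \eqref{eq:supp},
\begin{equation}\label{eq:mono}
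\Cat_{\bL\sigma_i}[a,\infty]\subset\Cat_\bL[a,\infty],\qquad
\Cat_\bL[-\infty,b]\subset\Cat_{\bL\sigma_i}[-\infty,b].
\end{equation}
Finally, since $\bL\sigma_i$ and $\bL\sigma_j^{-1}$ are strong, for $i\sim j$ we
have
\begin{equation}\label{eq:A2}
\de(\D^kL_i,L_i\hc L_j)=\delta_{k,1},\qquad
\de(\D^kL_j,L_i\hc L_j)=\delta_{k,-1}.
\end{equation}

\subsection{The action of the braid group}
The following fact is known (see \cite{Braid,III}). We include the short
verification.

\begin{lemma}\label{lem:braid}
The reflections define a right action of $\Br$ on the complete duality data.
\end{lemma}

\begin{proof}
Let $i\ne j$ be non-adjacent. To compare $\bL\sigma_i\sigma_j$ with
$\bL\sigma_j\sigma_i$, it suffices to look at a vertex $k$ adjacent to both. In
both data the $k$-th member is the simple head of $(L_i\otimes L_j)\otimes L_k$.

Let $i\sim j$. By Theorem \ref{thm:R}(e), applying $\sigma_i,\sigma_j,\sigma_i$
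in turn changes the members at $(i,j)$ as follows:
\begin{equation}\label{eq:iji}
(L_i,L_j)\mapsto(\D L_i,\,L_i\hc L_j)\mapsto(L_j,\,\D(L_i\hc L_j))
\mapsto(\D L_j,\D L_i).
\end{equation}
By symmetry, $\sigma_j\sigma_i\sigma_j$ gives the same result. Any other vertex
$k$ is adjacent to at most one of $i$ and $j$, say to $i$. The two members to be
compared are then $L_j\hc(L_i\hc L_k)$ and $(L_j\hc L_i)\hc L_k$. Both are the
image under $\F_\bL$ of the one-dimensional $R$-module with word $(j,i,k)$.
\end{proof}

For $\pi\in\Aut(\Delta)$ put $(\bL\pi)_i=L_{\pi(i)}$. This extends the action to
$\Br\rtimes\Aut(\Delta)$. For $g\in\Br$ and $w\in W$, we write $L_i^g$ for
$(\bL g)_i$ and $L^w_i$ for $(\bL\sigma_w)_i$.

\begin{lemma}\label{lem:w}
Let $w\in W$ have length $p$.
\begin{enumerate}
\item[(a)] If $ws_i>w$, then $L^w_i=S_{p+1}$ for any reduced expression of $w_0$
which begins with a reduced expression of $w$ followed by $i$. In particular
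$L_i^w\in\Cat_\bL$.
\item[(b)] If $ws_i<w$, then $L_i^w\in\Cat_\bL[1,1]$.
\item[(c)] We have $L_i^{w_0}=\D L_{i^*}$. Hence
$\Cat_{\bL\sigma_{w_0}}[a,b]=\Cat_\bL[a+1,b+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by applying Theorem \ref{thm:PBW}(d) $p$ times. In (b), we have
$L_i^w=\D L_i^{ws_i}$, and (a) applies to $ws_i$. For (c), take a reduced
expression with $\beta_\ell=\alpha_{i^*}$. It ends with $i$, so
$L_i^{w_0}=\D S_\ell=\D L_{i^*}$.
\end{proof}

\section{Denominators and the classification of duality data}

Throughout this section, $\bL$ is a complete duality datum. We often use the
following remark. If a simple module is a quotient of $L\otimes Z$, then it is a
quotient of $L\otimes Y$ for some composition factor $Y$ of $Z$. The same holds
with the factors in the opposite order.

\subsection{Poles at the two ends of a simple module}
The first two lemmas are close to the description of crystal operators by the
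invariant $\de$ in \cite{PBW,KP}.

\begin{lemma}\label{lem:ends}
Let $M$ and $N$ be simple.
\begin{enumerate}
\item[(a)] If $N$ lies in $\Cat_\bL[-\infty,0]$ but not in
$\Cat_\bL[-\infty,-1]$, then $\de(\D L_i,N)>0$ for some $i$.
\item[(b)] If $M$ lies in $\Cat_\bL[0,\infty]$ but not in $\Cat_\bL[1,\infty]$,
then $\de(\D^{-1}L_i,M)>0$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The leftmost factor of $P(\ba(N))$ is one of $S_1,\dots,S_\ell$. Hence
$N\simeq L_i\hc Y$ for some $i$ and some simple $Y\in\Cat_\bL[-\infty,0]$. Then
$Y\simeq N\hc\D L_i$ by Theorem \ref{thm:R}(e).

Suppose $\de(\D L_i,N)=0$. Then $Y\simeq\D L_i\otimes N$. We have $\D L_i=S_k$
for some $k>\ell$, so $Y$ is a quotient of $P(\mathbf e_k+\ba(N))$. Thus
$\ba(Y)=\mathbf e_k+\ba(N)$, which contradicts \eqref{eq:supp}.

(b) In the same way, $M\simeq X\hc L_i$ with $X\in\Cat_\bL[0,\infty]$ simple, and
$X\simeq\D^{-1}L_i\hc M$. If $\de(\D^{-1}L_i,M)=0$, then
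$X\simeq M\otimes\D^{-1}L_i$. So $\ba(X)=\ba(M)+\mathbf e_k$ with $k\le0$, which
is again a contradiction.
\end{proof}

Together with \eqref{eq:far}, this gives, for every simple $M$,
\begin{equation}\label{eq:test}
\begin{aligned}
M\in\Cat_\bL[-\infty,0]&\iff\de(\D^kL_i,M)=0
\text{ for all }i\text{ and all }k\ge2,\\
M\in\Cat_\bL[0,\infty]&\iff\de(\D^kL_i,M)=0
\text{ for all }i\text{ and all }k\le-2.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:refl}
A simple module $M\in\Cat_\bL[0,\infty]$ lies in $\Cat_{\bL\sigma_i}[0,\infty]$
if and only if $\de(\D^{-1}L_i,M)=0$.
\end{lemma}

\begin{proof}
Take a reduced expression with $i_1=i$, and put $\ba=\ba(M)$. By Theorem
\ref{thm:PBW}(d), the first condition means $a_1=0$. In that case
$\de(S_{1-\ell},M)=0$ by Theorems \ref{thm:PBW}(a) and \ref{thm:R}(b), and
$S_{1-\ell}=\D^{-1}L_i$. If $a_1>0$, then $M\simeq X\hc L_i$ with
$X\in\Cat_\bL[0,\infty]$ simple. The proof of Lemma \ref{lem:ends}(b) then gives
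$\de(\D^{-1}L_i,M)>0$.
\end{proof}

The next proposition says that two matching ends always produce a pole. Neither
module is assumed to be real.

\begin{proposition}\label{prop:contract}
Let $M\in\Cat_\bL[0,\infty]$ and $N\in\Cat_\bL[-\infty,0]$ be simple. Assume
that, for some $i\in J$,
$$\de(\D^{-1}L_i,M)>0\quad\text{and}\quad\de(\D L_i,N)>0.$$
\begin{enumerate}
\item[(a)] We have $\de(\D M,N)>0$.
\item[(b)] If moreover $M\simeq N$ and $N\otimes\D N$ has length two, then
$N\simeq L_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M'=\D M$. Then $M'\in\Cat_\bL[1,\infty]$ and $\de(L_i,M')>0$.

First take a reduced expression with $\beta_\ell=\alpha_i$, so that $S_\ell=L_i$
and $S_{2\ell}=\D L_i$. Since $\de(S_{2\ell},S_k)=0$ for $k<\ell$, the $\ell$-th
entry of $\ba(N)$ is positive. Hence $N\simeq L_i\hc Y$ for some simple
$Y\in\Cat_\bL[-\infty,0]$. By Theorem \ref{thm:R}(e) there is a surjection
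\begin{equation}\label{eq:h}
N\otimes\D L_i\twoheadrightarrow Y.
\end{equation}

For the rest of the proof, take a reduced expression with $\beta_1=\alpha_i$, so
that $S_1=L_i$ and $S_{\ell+1}=\D L_i$. We order sequences totally by comparing
them at the largest index where they differ. Since $\de(S_1,S_k)=0$ for
$k>\ell+1$, the $(\ell+1)$-th entry of $\ba(M')$ is positive. Hence
$M'\simeq X\hc\D L_i$ for a composition factor $X$ of
$P(\ba(M')-\mathbf e_{\ell+1})$. By Theorem \ref{thm:PBW}(c), we have
$X\in\Cat_\bL[1,\infty]$ and $\ba(X)<\ba(M')$. By Theorem \ref{thm:R}(c) there is
an injection
\begin{equation}\label{eq:f}
M'\hookrightarrow\D L_i\otimes X.
\end{equation}
Lemma \ref{lem:three}, applied to \eqref{eq:h} and \eqref{eq:f}, gives a non-zero
morphism
$$\theta\colon N\otimes M'\longrightarrow Y\otimes X.$$

The sequences $\ba(M')$ and $\ba(X)$ are supported in indices $>\ell$, while
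$\ba(N)$ and $\ba(Y)$ are supported in indices $\le\ell$. Therefore $M'\otimes N$
is a quotient of $P(\ba(M')+\ba(N))$, and it has the simple head
$$H:=V(\ba(M')+\ba(N)).$$
Likewise $X\otimes Y$ is a quotient of $P(\ba(X)+\ba(Y))$, and
$$\ba(X)+\ba(Y)<\ba(M')+\ba(N).$$
By Theorem \ref{thm:PBW}(c) and the commutativity of $K(\Cat)$,
\begin{equation}\label{eq:noH}
H\text{ is not a composition factor of }Y\otimes X.
\end{equation}

(a) Suppose $\de(M',N)=0$. Then $N\otimes M'\simeq M'\otimes N$ has simple head
$H$. So $H$ is a quotient of the image of $\theta$, contrary to \eqref{eq:noH}.

(b) The module $N$ is non-trivial, so $H\not\simeq\one$. Hence the two
composition factors of $N\otimes\D N$ are $H$ and $\one$. By \eqref{eq:noH}, the
image of $\theta$ is $\one$. Thus $\one$ is a submodule of $Y\otimes X$, that is,
$Y\simeq\D X$. Now $Y$ lies both in $\Cat_\bL[-\infty,0]$ and in
$\Cat_\bL[2,\infty]$. So $Y\simeq\one$, and $N\simeq L_i\hc\one=L_i$.
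\end{proof}

\subsection{Simple modules that come from one duality functor}
We now show that the two ends of a set of simple modules can always be made to
match. This is the step where the finiteness of $W$ is essential.

\begin{lemma}\label{lem:match}
Let $\M\subset\Cat_\bL[0,b]$ be a set of simple modules, with $0\le b<\infty$.
There is $w\in W$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\M\subset\Cat_{\bL\sigma_w}[0,b]$.
\item[(b)] If $\de(\D^{b+1}L^w_i,N)>0$ for some $N\in\M$, then $ws_i>w$, and
$\de(\D^{-1}L_i^w,M)>0$ for some $M\in\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w$ of maximal length with $\M\subset\Cat_{\bL\sigma_w}[0,\infty]$. Then
(a) follows from \eqref{eq:mono} and \eqref{eq:supp}.

Let $i$ and $N$ be as in (b). If $ws_i<w$, then $\D^{b+1}L_i^w$ lies in
$\Cat_\bL[b+2,b+2]$ by Lemma \ref{lem:w}(b). This contradicts \eqref{eq:far}.
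Hence $ws_i>w$. By the maximality of $w$, some $M\in\M$ does not lie in
$\Cat_{\bL\sigma_w\sigma_i}[0,\infty]$. Lemma \ref{lem:refl}, applied to
$\bL\sigma_w$, gives $\de(\D^{-1}L_i^w,M)>0$.
\end{proof}

Call a set of simple modules \emph{bounded} if it lies in $\Cat_\bL[-c,c]$ for
some finite $c$. This does not depend on $\bL$, because the finitely many members
of another complete datum form a bounded set. Finite sets are bounded, so the
next theorem contains Theorem B.

\begin{theorem}\label{thm:width}
Let $\M$ be a bounded set of simple modules and let $m\ge0$. The following
conditions are equivalent.
\begin{enumerate}
\item[(a)] We have $\de(\D^kM,N)=0$ for all $M,N\in\M$ and $k\ge m+2$.
\item[(b)] We have $\M\subset\Cat_{\bL g}[0,m]$ for some $g\in\Br$.
\item[(c)] We have $\M\subset\Cat_{\bL'}[0,m]$ for some complete datum $\bL'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by \eqref{eq:far}.

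Assume (a). By Lemma \ref{lem:w}(c), there are $g\in\Br$ and $b\ge m$ with
$\M\subset\Cat_{\bL g}[0,b]$. Choose them with $b$ minimal, and suppose $b>m$.
Apply Lemma \ref{lem:match} to $\bL g$, and put $\bL'=\bL g\sigma_w$.

By the minimality of $b$, some $N\in\M$ does not lie in
$\Cat_{\bL'}[-\infty,b-1]$. Lemma \ref{lem:ends}(a), applied to $\D^{-b}N$, gives
$i$ with $\de(\D L_i',\D^{-b}N)>0$. Lemma \ref{lem:match}(b) then gives $M\in\M$
with $\de(\D^{-1}L'_i,M)>0$. By Proposition \ref{prop:contract}(a),
$$\de(\D^{b+1}M,N)=\de(\D M,\D^{-b}N)>0.$$
Since $b+1\ge m+2$, this contradicts (a). Hence $b=m$.
\end{proof}

The case $m=0$ describes the categories $\Cat_\bL$ without reference to quiver
Hecke algebras.

\begin{corollary}
Consider the bounded sets $\M$ of simple modules such that $\de(\D^kM,N)=0$ for
all $M,N\in\M$ and $k\ge2$. The maximal ones are exactly the sets of simple
modules of the categories $\Cat_{\bL g}$ with $g\in\Br$.
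\end{corollary}

\begin{proof}
Each such set lies in some $\Cat_{\bL g}$ by Theorem \ref{thm:width}. The set of
simple modules of $\Cat_{\bL g}$ is maximal by \eqref{eq:test}.
\end{proof}

\subsection{Strong duality data}

\begin{theorem}\label{thm:strong}
Let $(M_a)_{a\in A}$ be a finite family of simple modules such that
\begin{enumerate}
\item[(a)] $M_a\otimes\D M_a$ has length two for each $a$,
\item[(b)] $\de(\D^kM_a,M_a)=0$ for $k\ge2$,
\item[(c)] $\de(\D^kM_a,M_{a'})=0$ for $a\ne a'$ and $k\ge1$.
\end{enumerate}
Then there are $g\in\Br$ and an injection $\iota\colon A\to J$ with
$M_a\simeq L^g_{\iota(a)}$ for all $a$.

If all $M_a$ lie in $\Cat_\bL$, we can take $g=\sigma_w$, where $w\in W$
satisfies $ws_{\iota(a)}>w$ for all $a$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:width} with $m=0$, we may replace $\bL$ by a datum in its
$\Br$-orbit so that all $M_a$ lie in $\Cat_\bL$. Let $w$ be given by Lemma
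\ref{lem:match} with $b=0$.

Fix $a$. By (a), the module $M_a$ is non-trivial. So Lemma \ref{lem:ends}(a)
gives $i$ with $\de(\D L^w_i,M_a)>0$. By Lemma \ref{lem:match}(b), we have
$ws_i>w$, and $\de(\D^{-1}L_i^w,M_{a'})>0$ for some $a'$. Proposition
\ref{prop:contract}(a) gives $\de(\D M_{a'},M_a)>0$, so $a'=a$ by (c).
Proposition \ref{prop:contract}(b) now gives $M_a\simeq L^w_i$. We put
$\iota(a)=i$.

The map $\iota$ is injective by (c), because $\de(\D L_i^w,L_i^w)=1$.
\end{proof}

A strong duality datum satisfies (a)--(c), by Theorem \ref{thm:R}(d). This proves
Theorem A(ii). If the datum is complete, then $|A|=|J|$, so $\iota$ is an
automorphism of $\Delta$. This proves the transitivity in Theorem A(i).

\subsection{Freeness and the parametrization of root modules}
For complete data, write $\bL\le\bL'$ if
$\Cat_{\bL'}[0,\infty]\subset\Cat_\bL[0,\infty]$. This holds if and only if all
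$L'_m$ lie in $\Cat_\bL[0,\infty]$. The relation is transitive, and
$\bL\le\bL g$ for $g\in\Br^+$ by \eqref{eq:mono}. If $\bL\le\bL'$, then Lemma
\ref{lem:refl} gives
\begin{equation}\label{eq:up}
\bL\sigma_i\le\bL'\iff\de(\D^{-1}L_i,L'_m)=0\text{ for all }m\in J.
\end{equation}

\begin{theorem}\label{thm:order}
For $g\in\Br$, the following conditions are equivalent:
$$\text{\rm(a) }g\in\Br^+,\qquad\text{\rm(b) }\bL\le\bL g,\qquad
\text{\rm(c) }\de(L_i,\D^kL^g_j)=0\text{ for all }i,j\text{ and }k\ge2.$$
\end{theorem}

\begin{proof}
Conditions (b) and (c) are equivalent by \eqref{eq:test}, and (a) implies (b).
For the converse, we first prove the following claim for all complete data $\bL$:
\begin{equation}\label{eq:prefix}
\text{if }h\in\Br^+\text{ and }\bL\sigma_i\le\bL h,
\text{ then }h\in\sigma_i\Br^+.
\end{equation}

We use induction on the length of $h$. By \eqref{eq:up} we have $h\ne1$, since
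$\de(\D^{-1}L_i,L_i)=1$. Write $h=\sigma_jh_1$ with $h_1\in\Br^+$. We may assume
$j\ne i$. By \eqref{eq:up},
$$\de(\D^{-1}L_i,L^h_m)=\de(\D^{-1}L_j,L_m^h)=0\quad\text{for all }m.$$
The $i$-th member of $\bL\sigma_j$ is $L_i$ or $L_j\hc L_i$. Hence Theorem
\ref{thm:R}(b) and \eqref{eq:up} give $\bL\sigma_j\sigma_i\le\bL h$. By induction
applied to $\bL\sigma_j$, we get $h_1=\sigma_ih_2$ with $h_2\in\Br^+$. If
$i\not\sim j$, this proves \eqref{eq:prefix}.

If $i\sim j$, the $j$-th member of $\bL\sigma_j\sigma_i$ is $L_i$ by
\eqref{eq:iji}. Hence $\bL\sigma_j\sigma_i\sigma_j\le\bL h$, and by induction
$h_2\in\sigma_j\Br^+$. So $h\in\sigma_j\sigma_i\sigma_j\Br^+\subset\sigma_i\Br^+$.
This proves \eqref{eq:prefix}.

Now assume (b). By Theorem \ref{thm:garside}(a), we can write $g=f^{-1}h$ with
$f,h\in\Br^+$. Choose $f$ of minimal length, and put $\bL'=\bL f^{-1}$, so that
$\bL'f\le\bL'h$. If $f\in\sigma_i\Br^+$ for some $i$, then
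$\bL'\sigma_i\le\bL'h$. So $h\in\sigma_i\Br^+$ by \eqref{eq:prefix}, which
contradicts the minimality of $f$. Hence $f=1$.
\end{proof}

Suppose $\bL g\pi=\bL$ with $g\in\Br$ and $\pi\in\Aut(\Delta)$. Then
$\bL\le\bL g\le\bL$, so both $g$ and $g^{-1}$ lie in $\Br^+$. Hence $g=1$, and
then $\pi=1$. This completes the proof of Theorem A(i).

\begin{proposition}\label{prop:conj}
Let $g\in\Br$ and $i,j\in J$. Then $L_i^g\simeq\D^pL_j$ for some $p\in\Z$ if and
only if $g\sigma_i=\sigma_jg$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:w}(c) and Theorem \ref{thm:garside}(a), neither condition
changes when $g$ is multiplied by $\sigma_{w_0}^2$. So we may assume $g\in\Br^+$.
We use induction on the length of $g$, for all $\bL$, $i$ and $j$. If $g=1$, both
conditions say $i=j$.

Let $r$ be a step from $j$ to $j'$, as in Definition \ref{def:step}. Then
$\sigma_jr=r\sigma_{j'}$, and $L^r_{j'}$ is $L_j$ or $\D L_j$ by \eqref{eq:iji}.
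So if $g=rg_1$ with $g_1\in\Br^+$, each of the two conditions for $(\bL,g,i,j)$
is equivalent to the same condition for $(\bL r,g_1,i,j')$. It therefore suffices
to show that either condition forces a positive braid $g\ne1$ to begin with a
step from $j$. For the second condition this is Lemma \ref{lem:step}.

Assume $L_i^g\simeq\D^pL_j$. Then $p\ge0$, because $\bL\le\bL g$. Choose $k$ with
$g\in\sigma_k\Br^+$. We may assume $k\sim j$. We claim that
\begin{equation}\label{eq:claim}
\de(\D^{-1}(L_k\hc L_j),L^g_m)=0\quad\text{for all }m.
\end{equation}
For $m=i$, the left side equals $\de(L_k\hc L_j,\D^{p+1}L_j)$, which is zero by
\eqref{eq:A2}. For $m\ne i$, we have $\de(\D^{-1}L_k,L^g_m)=0$ by \eqref{eq:up}.
We also have
$$\de(\D^{-1}L_j,L_m^g)=\de(\D^{-1-p}L_i^g,L_m^g)=0,$$
since $\bL g$ is strong. So \eqref{eq:claim} follows from Theorem \ref{thm:R}(b).

By \eqref{eq:up} and \eqref{eq:claim}, we have $\bL\sigma_k\sigma_j\le\bL g$.
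Hence $g\in\sigma_k\sigma_j\Br^+$ by Theorem \ref{thm:order}.
\end{proof}

By Theorem \ref{thm:strong}, every root module is of the form $L_i^g$. Applying
Proposition \ref{prop:conj} to the data $\bL g'$, we see that $L_i^g$ and
$L_j^{g'}$ lie in the same $\D$-orbit exactly when
$g\sigma_ig^{-1}=g'\sigma_jg'^{-1}$. Thus
$$L_i^g\longmapsto g\sigma_ig^{-1}$$
induces the bijection of Theorem A(iii). The proof of Theorem A is complete.

\section{Further applications}

\subsection{Based homomorphisms of Grothendieck rings}
Let $\phi\colon K(\Cat^0_\g)\to K(\Cat^0_{\g'})$ be a based homomorphism. We view
$\phi$ as a map on simple modules. It preserves the length of every tensor
product of simple modules. In particular, it sends real modules to real modules.

\begin{lemma}\label{lem:sign}
For each root module $L$ there is a unique sign $\epsilon(L)$ such that
$\phi(\D^kL)\simeq\D^{\epsilon(L)k}\phi(L)$ for all $k\in\Z$.
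\end{lemma}

\begin{proof}
Put $M_k=\phi(\D^kL)$. The module $M_k\otimes M_{k+1}$ has length two, and one of
its composition factors is $\one$. So $\one$ is a quotient or a submodule of it.
Hence $M_{k+1}\simeq\D^{\epsilon_k}M_k$ with $\epsilon_k=\pm1$. The sign is
unique by \eqref{eq:supp}, since $M_k$ is non-trivial.

If $\epsilon_k\ne\epsilon_{k-1}$, then $M_{k+1}\simeq M_{k-1}$. This is
impossible, because $M_{k+1}\otimes M_{k-2}$ is simple and
$M_{k-1}\otimes M_{k-2}$ is not.
\end{proof}

\begin{proof}[Proof of Theorem C\,{\rm(i)}]
Put $M_i=\phi(L_i)$ and $\epsilon_i=\epsilon(L_i)$. By Lemma \ref{lem:sign} and
Theorem \ref{thm:R}(d), the family $(M_i)_{i\in J}$ satisfies the hypotheses of
Theorem \ref{thm:strong}. Hence $M_i\simeq L'_{\iota(i)}$ for a complete datum
$\bL'$ for $\g'$ and an injection $\iota$. The module $M_i\otimes M_j$ is simple
exactly when $L_i\otimes L_j$ is. So $\iota$ identifies $\Delta$ with a full
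subdiagram.

Let $i\sim j$. By Theorem \ref{thm:R}(d), the module $X=\phi(L_i\hc L_j)$ is
either $M_i\hc M_j$ or $M_j\hc M_i$. By \eqref{eq:A2} for $\bL$, the modules
$$\D^{\epsilon_i}M_i\otimes X\quad\text{and}\quad\D^{-\epsilon_j}M_j\otimes X$$
are not simple. Now apply \eqref{eq:A2} to $\bL'$. In the first case it gives
$\epsilon_i=\epsilon_j=1$, and in the second case it gives
$\epsilon_i=\epsilon_j=-1$.

Since $\Delta$ is connected, the $\epsilon_i$ have a common value $\epsilon$. The
two cases above show that
\begin{equation}\label{eq:equiv}
\phi\big((\bL\sigma_i^{\pm1})_j\big)\simeq
\big(\bL'\sigma_{\iota(i)}^{\pm\epsilon}\big)_{\iota(j)}
\quad\text{for all }i,j\in J.
\end{equation}
The datum $\bL\sigma_i^{\pm1}$ has the same sign $\epsilon$, because it contains
$\D^{\pm1}L_i$. We can therefore iterate \eqref{eq:equiv}. It follows that every
$L_j^g$ has sign $\epsilon$, and that $\phi(L_j^g)$ is determined by
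$(M_i)_{i\in J}$ and $\epsilon$.

The $L_j^g$ are all the root modules, and their classes generate $K(\Cat^0_\g)$.
Hence $\phi$ is determined by $(\phi(\bL),\epsilon)$. Since $\D$ induces a ring
automorphism of each Grothendieck ring, we also get $\phi\D=\D^\epsilon\phi$.
\end{proof}

\begin{proof}[Proof of Theorem C\,{\rm(ii)}]
Let $G$ be the group of based automorphisms of sign $+1$. By part (i), it acts
freely on the complete data. By \eqref{eq:equiv}, this action commutes with the
action of $\Br\rtimes\Aut(\Delta)$, which is simply transitive. Hence the formula
$\phi(\bL)=\bL g_\phi$ defines an injective homomorphism $\phi\mapsto g_\phi$.

Let $\g$ be of untwisted type $ADE$. The required automorphisms come from the
following known facts.
\begin{itemize}
\item For any two Dynkin quivers $Q$, $Q'$ with height functions, the quantum
Grothendieck ring has an automorphism which permutes the simple
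$(q,t)$-characters and sends the one of $\D^kL^Q_i$ to the one of $\D^kL_i^{Q'}$
\cite{FHOO}. At $t=1$ these characters are the classes of the simple modules
\cite{Nak}. So all $\bL^Q$ lie in one $G$-orbit $O$.
\item If a reduced expression adapted to $Q$ begins with $i$, then
$\bL^Q\sigma_i=\bL^{s_iQ}$ \cite{II}. Every $i$ arises in this way, so
$O\sigma_i\subset O$ for all $i$.
\item A diagram automorphism $\pi$, composed with a shift of the spectral
parameter if necessary, gives an element of $G$ which sends $L_i^Q$ to
$L_{\pi(i)}^{\pi Q}$. So $O\pi\subset O$.
\end{itemize}
Hence the image of $G$ contains all $\sigma_i$ and all $\pi$.

Finally, consider the contravariant duality on modules defined by the
anti-automorphism of $U_q'(\g)$ that is used for polarizations. It is exact,
preserves the order of tensor factors, and inverts the spectral parameters of the
fundamental modules. Up to a spectral shift it therefore preserves $\Cat$. It
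turns $M\otimes\D M\to\one$ into a morphism out of $\one$, so it induces a based
automorphism of sign $-1$.
\end{proof}

\begin{remark}
An exact monoidal autoequivalence of $\Cat$ preserves simple modules and right
duals. So, in every affine type, it acts on simple modules through an element of
$\Br\rtimes\Aut(\Delta)$. In types $B^{(1)}$ and $C^{(1)}$, the based ring is
isomorphic to the one of untwisted type $\Delta$, by \cite{FHOO} and \cite{FQ}.
Hence the second assertion of Theorem C(ii) holds in these types too.
\end{remark}

\subsection{Cuspidal modules and Dorey's rule}
Let $R$ be the symmetric quiver Hecke algebra of type $\Delta$ over our base
field. Choose a complete datum $\bL$ with diagram $\Delta$, and put $\F=\F_\bL$.
For simple $R$-modules $M$ and $N$ of weights $\alpha$ and $\beta$, the
comparison of invariants in \cite[\S4]{PBW} gives
\begin{equation}\label{eq:wt}
\de(\D\F M,\F N)+\de(\F M,\D\F N)=\de(\F M,\F N)+(\alpha,\beta).
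\end{equation}
Here the form is normalized by $(\alpha_i,\alpha_i)=2$.

\begin{corollary}\label{cor:cusp}
A simple $R$-module whose weight is a root is real if and only if it is a
cuspidal module for some reduced expression of $w_0$.
\end{corollary}

\begin{proof}
Cuspidal modules are real by Theorems \ref{thm:PBW}(a) and \ref{thm:F}.
Conversely, let $M$ be real and let its weight be a root. Then $\F M$ is real,
and \eqref{eq:wt} gives $\de(\F M,\D\F M)=1$. By \eqref{eq:far}, the module
$\F M$ is a root module in $\Cat_\bL$. Theorem \ref{thm:strong} gives
$\F M\simeq L_i^w$ with $ws_i>w$. Now apply Lemma \ref{lem:w}(a) and Theorem
\ref{thm:F}.
\end{proof}

\begin{corollary}\label{cor:dorey}
Let $M$ and $N$ be real simple $R$-modules of weights $\alpha$ and $\beta$, where
$\alpha$, $\beta$ and $\alpha+\beta$ are roots. The following conditions are
equivalent.
\begin{enumerate}
\item[(a)] We have $\de(\F M,\F N)=1$.
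\item[(b)] Some reduced expression of $w_0$ has three consecutive letters
$(i,j,i)$, with $i\sim j$, whose cuspidal modules are $M$, the head of
$M\circ N$, and $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (a). Since $(\alpha,\beta)=-1$, both terms on the left of \eqref{eq:wt}
vanish. By the preceding proof and \eqref{eq:far}, the pair $(\F M,\F N)$ is a
strong duality datum contained in $\Cat_\bL$. Theorem \ref{thm:strong} gives
$$\F M\simeq L_i^w,\qquad\F N\simeq L_j^w,\qquad ws_i>w,\quad ws_j>w,$$
and $i\sim j$ by (a). So a reduced expression of $w$ followed by $(i,j,i)$ is
reduced, and we extend it to one of $w_0$. By Lemma \ref{lem:w}(a) and
\eqref{eq:iji}, the modules attached to these three letters are $L_i^w$,
$L_i^w\hc L_j^w$ and $L_j^w$. This proves (b).

Conversely, in the situation of (b), let $w$ be the product of the letters
preceding $(i,j,i)$. The same computation gives $\F M\simeq L_i^w$ and
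$\F N\simeq L_j^w$, which implies (a).
\end{proof}

For a Dynkin quiver of type $D$, it is shown in \cite[\S3]{Oh} that a minimal
pair of roots gives a simple zero of the denominator, and that a non-minimal pair
gives a double zero. Corollary \ref{cor:dorey} explains the first case in every
type. After a change of reduced expression which keeps the modules fixed, every
Dorey morphism with a simple pole becomes the morphism
$L_i\otimes L_j\to L_i\hc L_j$ of an $A_2$-subdiagram. For the pairs with a
double zero no such reduced expression exists, adapted or not.

\end{document}
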